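# The detection threshold for local geometry in sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spherical random geometric graph of dimension $d$ and edge density $p$ is planted on about $k$ vertices of $\mathcal G(n,p)$. We show that, on the polynomial scale, the detection threshold is
$$d^*=kp\ \vee\ k^2p^3\ \vee\ k^6p^3/n^3 .$$
Bok, Li and Yu conjectured this formula without the term $kp$. We disprove their conjecture where that term dominates and prove it everywhere else. The main step bounds the likelihood ratio of one neighbourhood in a geometric graph whenever the dimension exceeds the average degree by a polynomial factor.

## 1. Introduction

The graph $\mathcal G(N,p,d)$ joins independent uniform points $x_1,\dots,x_N\in\mathbb S^{d-1}$ when $\langle x_i,x_j\rangle\ge\tau$, where $\tau$ is chosen to make the edge probability $p\le 1/2$.

In the model $\mathcal P=\mathcal G(n,p,d,k)$ of Bok, Li and Yu [BLY], each vertex joins a hidden set $S$ independently with probability $\rho=k/n$. The graph on $S$ is $\mathcal G(|S|,p,d)$, and every other pair is an edge independently with probability $p$. The null model is $\mathcal Q=\mathcal G(n,p)$. Detection is *possible* if $\mathrm{TV}(\mathcal P,\mathcal Q)\to1$ and *impossible* if $\mathrm{TV}(\mathcal P,\mathcal Q)\to0$. Following [BLY], write
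$$p=\Theta(n^{-\alpha}),\quad d=\Theta(n^\beta),\quad k=\Theta(n^\gamma),\qquad 0\le\alpha<1,\ \ \beta>0,\ \ 0<\gamma\le1 .$$

### Previous results

By [BLY, Theorem 1.3]:

- detection is possible if $\beta<(2\gamma-3\alpha)\vee(6\gamma-3\alpha-3)$;
- it is impossible if $\beta>2\gamma\vee(6\gamma-3)$;
- it is impossible if $\gamma>\alpha$ and $\beta>(2\gamma-2\alpha)\vee(4\gamma-2\alpha-1)$.

This settles $\alpha=0$, a case treated independently by Silber, Oren-Loberman and Huleihel [SOH]. For $\alpha>0$, [BLY] conjecture that their upper bound is tight.

For $k=n$, the threshold $d\asymp(np\log(1/p))^3$ was conjectured in [BDER, LMSY]. It was proved in overlapping ranges of $p$ by Hunter, Milojević and Sudakov [HMS] and by Du, Mao, Sun, Wu and Xu [D1], and then for all $p\to0$ with polynomial average degree in [D2]. By revealing $S$, the last result gives impossibility for $\beta>3(\gamma-\alpha)>0$. Together these results leave a polynomial gap for every $0<\alpha<\gamma<1$.

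### New results

**Theorem 1.** *Let*
$$\beta^*=\max\{\gamma-\alpha,\ \ 2\gamma-3\alpha,\ \ 6\gamma-3\alpha-3\}.$$
*Detection is possible if $\beta<\beta^*$ and impossible if $\beta>\beta^*$.*

For example, at $(\alpha,\gamma)=(1/4,2/3)$ the threshold was known to lie in $[7/12,7/6]$, and it equals $7/12$. At $(1/3,1/2)$ the conjecture of [BLY] predicts impossibility for all $\beta>0$, but the threshold is $1/6$. We do not treat the boundary $\beta=\beta^*$.

Theorem 1 follows from the results of [BLY] quoted above and the next two theorems.

**Theorem 2 (a new test).** *There is an absolute constant $C$ such that detection is possible if $kp\log(1/p)\ge C(d\log k+\log n)$.*

**Theorem 3 (the matching lower bound).** *Fix $\varepsilon>0$ and suppose that*
$$n^{-1}\le p\le n^{-\varepsilon},\qquad n^\varepsilon\le k\le n,\qquad n^\varepsilon(1+kp)\le d\le n^{1/\varepsilon}.\tag{1}$$
*There is $C=C(\varepsilon)$ such that $\mathrm{KL}(\mathcal P\|\mathcal Q)\to0$ if $d\ge k^2p^3\log^Cn$ and $d\ge n^\varepsilon k^6p^3/n^3$.*

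We also obtain a detection–recovery gap, whose existence was suggested in [BLY].

**Corollary 4.** *Suppose $\alpha>0$, $\gamma<1$ and $\beta>(\gamma-\alpha)\vee(2\gamma-3\alpha)$. Then every estimator $\hat S$ of size $O(k)$ satisfies $\mathbb E|\hat S\cap S|=o(k)$. This holds even if $\beta<6\gamma-3\alpha-3$, where detection is possible.*

Both lower bounds come from an estimate for the geometric graph itself. Put
$$\delta=(1+kp)/d,\qquad \kappa=kp^2\delta .$$
Let $G\sim\mathcal G(N,p,d)$, and let $a\in\{0,1\}^N$ be the neighbourhood of one additional uniform point. Write $Q=\mathrm{Bern}(p)^{\otimes N}$ and $\Lambda_G(a)=\mathbb P(a\mid G)/Q(a)$.

**Theorem 5.** *Assume (1), and fix $A>0$ and an integer $q\ge2$. For large $n$ and all $N\le 2k\wedge n$, there are probability densities $\hat\Lambda_G$ with respect to $Q$ such that*
$$\mathbb E\|\Lambda_G-\hat\Lambda_G\|_{L^1(Q)}\le n^{-A},\qquad \mathbb E_Q\hat\Lambda_G^{\,q}\le\exp(\kappa\log^Cn)\quad\text{for every }G,$$
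*where $C=C(\varepsilon,A,q)$.*

Theorem 5 covers dimensions far below $(kp)^3$, where the geometric graph is easily distinguished from $\mathcal G(N,p)$.

**Method.** We first show that, given suitable side information, one or two latent coordinates have a nearly Gaussian law (Section 4). We then soften the threshold defining $a$ by moment matching (Section 5). A reflection argument and a Gaussian calculation give Theorem 5 (Section 6). Finally we average over $S$ (Section 7).

The vertex-by-vertex KL decomposition and its Fourier expansion follow [BBN, LMSY, MWX, D1, D2]. Log-concavity of the posterior was used for $d>n$ in [D1]. The scale $d\approx np$ and the role of pairs near the threshold appear in Bangachev and Bresler [BB].

## 2. Proof of Theorem 2

Warren's theorem [Wa] states that $M$ real polynomials of degree at most two in $v\le M$ variables have at most $(8eM/v)^v$ strict sign patterns. We use it in the standard way to count geometric graphs.

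Let $s=\lfloor k/2\rfloor$ and $M=\binom s2$. The hypothesis gives $M\ge sd$. Call a graph on $s$ labelled vertices *realizable* if its edges are given by a strict sign pattern of the polynomials $\langle x_i,x_j\rangle-\tau$. There are at most $k^{2sd}$ such graphs.

Reject the null if some $s$ vertices induce a realizable graph with at least $pM/2$ edges. Under $\mathcal Q$, this has probability at most
$$n^sk^{2sd}p^{pM/2}=\exp\Big\{s\Big(\log n+2d\log k-\tfrac{s-1}4\,p\log\tfrac1p\Big)\Big\}=o(1).$$
Under $\mathcal P$ we have $|S|\ge s$ with probability $1-o(1)$. The first $s$ members of $S$ almost surely induce a realizable graph. Its edges are pairwise independent and $pM\to\infty$, so by Chebyshev's inequality it has at least $pM/2$ edges with probability $1-o(1)$. ∎

## 3. Conventions and tools

From now on assume (1), and let $N\le2k\wedge n$. Put
$$L=\log n,\quad \sigma=L^{-3},\quad \Delta=(1+kp)L^3,\quad t=\sqrt d\,\tau,\quad \tau_-=\tau-\frac1{L\sqrt d}.$$
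Thus $\Delta/d=L^3\delta$ and $\delta\le n^{-\varepsilon}$.

We write $X\prec Y$ if $|X|\le L^CY$, where $C$ depends only on fixed parameters. A quantity is *negligible* if it is $O(n^{-A})$ for every fixed $A$. An event holds *w.o.p.* if its complement has negligible probability. All bounds are uniform in $N$. By Markov's inequality, a nonnegative variable with negligible mean is negligible w.o.p. The norms $|\cdot|$ and $\|\cdot\|$ are Euclidean and operator norms.

We use three standard facts.

**(F1)** (See [V, Chapters 3–5].) Consider independent vectors in dimension $d'=d-O(1)$, either uniform on the sphere or $N(0,I_{d'}/d)$. Let $D\le d$. W.o.p., the projection of one vector on a fixed $D$-dimensional subspace has norm $O((\sqrt D+L)/\sqrt d)$. Also w.o.p., the Gram matrix of $D$ vectors is within $O((\sqrt D+L)/\sqrt d)$ of the identity in operator norm.

**(F2)** (See [BGL].) Let $\nu(dg)\propto e^{R(g)-|g|^2/2}dg$ with $\mathrm{Lip}(\nabla R)\le1/2$. Then
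$$\mathrm{Var}_\nu\,\phi\le2\,\nu(|\nabla\phi|^2),\qquad \nu(e^{\phi-\nu(\phi)})\le e^{\mathrm{Lip}(\phi)^2},\qquad W_2(\mu,\nu)^2\le4\,\mu\Big(\Big|\nabla\log\frac{d\mu}{d\nu}\Big|^2\Big).$$

**(F3)** (Wells' extension theorem [We]; see also [LG].) Let $\Omega$ be any subset of a Euclidean space. Suppose a function $R$ and a vector field $X$ on $\Omega$ satisfy
$$|R(g')-R(g)-\langle X(g),g'-g\rangle|\le M|g'-g|^2,\qquad |X(g')-X(g)|\le M|g'-g|.$$
Then $R$ extends to a $C^1$ function on the whole space, whose gradient is $7M$-Lipschitz and equals $X$ on $\Omega$.

Let $\varpi(y)\propto(1-y^2/d)^{(d-3)/2}$ be the density of $\sqrt d\,\langle x_1,e_1\rangle$. We have $t\to\infty$ and $t=O(\sqrt L)$. Since $|(\log\varpi)'(y)|\le2|y|$ on $[-L,L]$, we have $\varpi=(1+o(1))\varpi(t)$ within distance $2/L$ of $t$. Hence $\varpi(t)\le Lp$. Log-concavity makes the hazard rate increasing, so $\varpi(t)/p\ge2\varpi(0)\ge1/2$. Therefore
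$$p/3\le\varpi\le3Lp\qquad\text{on }[t-2/L,\ t+2/L].\tag{2}$$

**Lemma 6.** *Let $m\in\{1,2\}$, let $v_0,\dots,v_N$ be independent and uniform on $\mathbb S^{d-m-1}$, and let $I=\{j\ge1:\langle v_0,v_j\rangle\ge\tau_-\}$. W.o.p. $|I|<\Delta$, and the Gram matrix of $(v_j)_{j\in I\cup\{0\}}$ is within $o(1)$ of the identity. So is the Gram matrix of the projections of $(v_j)_{j\in I}$ onto $v_0^\perp$.*

*Proof.* Obtain $v_j$ by normalizing the last $d-m$ coordinates of a uniform point of $\mathbb S^{d-1}$. W.o.p. this changes inner products by $O(L^2/d)$. So (2) gives $\mathbb P(j\in I)\le8p$, and Chernoff's bound controls $|I|$.

Condition on $v_0$ and on the numbers $\langle v_0,v_j\rangle$, which are $O(L/\sqrt d)$ w.o.p. The normalized projections onto $v_0^\perp$ are still independent and uniform, so (F1) applies to them. The components along $v_0$, for $j\in I$, have total squared norm $O(\Delta L^2/d)=o(1)$. ∎

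## 4. A nearly Gaussian conditional law

Let $m\in\{1,2\}$. A *profile* is a $C^2$ map $T:\mathbb R^m\to\{|y|<\sqrt d\}$ such that $T$ and its first two derivatives are $\prec1$ on $\{|g|\le2L\}$. Take independent $g_i\sim N(0,I_m)$ and independent uniform $u_i\in\mathbb S^{d-m-1}$, and set
$$y_i=T(g_i),\qquad s_i=(1-|y_i|^2/d)^{-1/2},\qquad x_i=(y_i/\sqrt d,\ u_i/s_i).\tag{3}$$
Let $G$ join $i$ and $j$ when $\langle x_i,x_j\rangle\ge\tau$. Equivalently,
$$\langle u_i,u_j\rangle\ge s_is_j\big(\tau-\langle y_i,y_j\rangle/d\big).\tag{4}$$

Call a probability measure $\nu(dg)\propto e^{R(g)-|g|^2/2}dg$ on $(\mathbb R^m)^N$ *regular* if
$$\mathrm{Lip}(\nabla R)\prec\sqrt\delta,\qquad \max_i\nu(|\nabla_iR|^4)\prec\delta^2 .$$

**Proposition 7.** *For every profile there is a random variable $\mathcal I$, determining a graph $G_{\mathcal I}$ and a regular measure $\nu_{\mathcal I}$, such that*
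$$\mathbb P(G\ne G_{\mathcal I})\quad\text{and}\quad \mathbb E\,\mathrm{TV}\big(\mathrm{Law}(g\mid\mathcal I),\nu_{\mathcal I}\big)$$
*are negligible. If $T$ commutes with $O(m)$, then $\mathrm{Law}(g\mid\mathcal I)$ is invariant under the simultaneous action of $O(m)$ on all the $g_i$.*

*Proof.* **Step 1: the side information.** Let $z_i^0,z_i^1$ be independent $N(0,I_{d-m}/d)$ vectors. Put $z_i=z_i^0+\sigma z_i^1$, $r_i=|z_i|$ and $u_i=z_i/r_i$.

Let $H$ join $i\ne j$ when the normalizations of $z_i^0,z_j^0$ have inner product at least $\tau_-$. By (F1), w.o.p. this inner product differs from $\langle x_i,x_j\rangle$ by $O(\sigma L/\sqrt d)$. Hence $G\subseteq H$ w.o.p.

Let $N_i$ be the closed neighbourhood of $i$ in $H$, and put
$$E_i=\mathrm{span}\{z_j^0:j\in N_i,\ j\le i\},\qquad \zeta_i=\sqrt d\,P_{E_i}z_i^1 .$$
Let $\mathcal B$ consist of all $z_i^0$ and all $P_{E_i^\perp}z_i^1$. Given $\mathcal B$, the vector $\zeta$ is standard Gaussian in $\bigoplus_iE_i$ and independent of $g$, and $z_i$ is a constant plus $\sigma\zeta_i/\sqrt d$. Define
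$$M(\zeta)=\max_i\big\|(z_j-z_j^0)_{j\in N_i}\big\|,\qquad \mathcal K=\{\zeta:M(\zeta)<1/10\}.$$
The function $M$ is convex and $(\sigma/\sqrt d)$-Lipschitz. The set $\mathcal K$ is open, bounded and convex.

Call $\mathcal B$ *good* if:

- $|N_i|\le\Delta$ for all $i$;
- the Gram matrix of each $(z_j^0)_{j\in N_i}$ is within $o(1)$ of the identity;
- $\mathbb P(M>1/40\mid\mathcal B)$ is negligible.

By (F1), $M\le2\sigma$ w.o.p. Together with Lemma 6, this shows that $\mathcal B$ is good w.o.p.

For pairs $(i,j)$ with $j\in N_i$ and $j\le i$, define
$$F_{ij}(\zeta)=\frac{\sqrt d}\sigma\langle z_i,z_j\rangle,\qquad \Theta_{ij}(g)=\frac{\sqrt d}{\sigma}\,r_ir_js_is_j\Big(\tau-\frac{\langle y_i,y_j\rangle}d\Big)\qquad(j<i),$$
$$F_{ii}(\zeta)=\frac{\sqrt d}{2\sigma}|z_i|^2,\qquad \Theta_{ii}=0 .$$
Then $F$ is a quadratic map between spaces of equal dimension. Put $O=F(\zeta)-\Theta(g)$. The diagonal entries of $O$ determine the $r_i$, so given $O$ we may regard $\Theta$ as a function of $g$ alone.

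If $\mathcal B$ is good and $\zeta\in\mathcal K$, set $\mathcal I=(\mathcal B,O)$ and $G_{\mathcal I}=\{ij\in H:O_{ij}\ge0\}$. Otherwise let $\mathcal I$ be a dummy symbol and $G_{\mathcal I}$ the empty graph. By (4), $G=G_{\mathcal I}$ w.o.p. The invariance statement holds because $\mathcal I$ depends on $g$ only through the inner products of the $y_i$.

**Step 2: the density of $F(\zeta)$.** Fix a good $\mathcal B$. The entries of $DF(\zeta)\xi$ are $\langle\xi_i,z_j\rangle+\langle\xi_j,z_i\rangle$ for $j<i$, and $\langle\xi_i,z_i\rangle$ for $j=i$. The block diagonal map $F_0\xi=(\langle\xi_i,z_j^0\rangle)_{(i,j)}$ has singular values $1+o(1)$.

Replacing $z$ by $z^0$ changes $DF$ by at most $2M(\zeta)$ in norm. The remaining term $(\langle\xi_j,z_i^0\rangle)_{j<i}$ has norm $o(1)|\xi|$. Indeed, for fixed $j$ it is governed by the off-diagonal block between $N_j\cap[j]$ and $N_j\setminus[j]$ in the Gram matrix on $N_j$. Thus on $\mathcal K$,
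$$\|DF-F_0\|\le1/4,\qquad \|DF^{-1}\|\le2 .\tag{5}$$
Since $F(\zeta')-F(\zeta)=DF(\frac{\zeta+\zeta'}2)(\zeta'-\zeta)$, the map $F$ is a diffeomorphism from $\mathcal K$ onto its image, with a $2$-Lipschitz inverse.

On the event $\zeta\in\mathcal K$, the vector $w=F(\zeta)$ therefore has subprobability density $e^{-U(w)}$, where
$$U(F(\zeta))=V(\zeta):=|\zeta|^2/2+\log|\det DF(\zeta)|+\text{const}.$$
Let $c=\nabla U(w)=DF(\zeta)^{-\top}\nabla V(\zeta)$. Let $[c]$ be the symmetric $N\times N$ matrix with entries $c_{ij}$ on $H$ and the diagonal, and zero elsewhere.

The linear map $B(\xi)=DF(\zeta+\xi)-DF(\zeta)$ does not depend on $\zeta$. Directly from its entries,
$$\|B(\xi)\|_{\rm HS}^2\le\frac\Delta d|\xi|^2,\qquad |\langle c,B(\xi)\xi'\rangle|=\frac\sigma{\sqrt d}\Big|\sum_{i,j}[c]_{ij}\langle\xi_i,\xi_j'\rangle\Big|\le\frac{\|[c]\|}{\sqrt d}|\xi||\xi'| .$$
Since $\nabla^2V[\xi,\xi]=|\xi|^2-\mathrm{tr}\,(DF^{-1}B(\xi))^2$, we have $\|\nabla^2V\|\le2$ on $\mathcal K$.

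For $\zeta$ and $\zeta'=\zeta+\xi$ in $\mathcal K$, with corresponding $w,w',c,c'$, we have the identities
$$DF(\zeta')^\top(c'-c)=\nabla V(\zeta')-\nabla V(\zeta)-B(\xi)^\top c,$$
$$U(w')-U(w)-\langle c,w'-w\rangle=V(\zeta')-V(\zeta)-\langle\nabla V(\zeta),\xi\rangle-\tfrac12\langle c,B(\xi)\xi\rangle .$$
Consequently
$$\frac{|c'-c|}{|w'-w|}+\frac{|U(w')-U(w)-\langle c,w'-w\rangle|}{|w'-w|^2}\le C\Big(1+\frac{\|[c]\|}{\sqrt d}\Big).\tag{6}$$
In particular, the right side of (6) bounds $\|\nabla^2U(w)\|$.

**Step 3: cancellation in $c$.** Let $S_e$, indexed by the coordinates of $c$, be fixed symmetric matrices of size at most $n$ with $\|\sum_eS_e^2\|\le v^2$. We claim that, given $\mathcal B$,
$$W:=\sum_ec_eS_e\quad\text{satisfies}\quad\|W\|\prec v\quad\text{w.o.p.}\tag{7}$$
We adapt the trace proof of the matrix Khintchine inequality (see [T]).

Let $\chi$ be a piecewise linear function of $M$, equal to $1$ for $M\le1/40$ and $0$ for $M\ge1/20$. As a function of $w$, it has compact support in $F(\mathcal K)$ and $|\nabla\chi|\le1$. Put $\ell=\lceil L^2\rceil$ and $\|W\|_*=(\mathbb E\,\mathrm{tr}(\chi W)^{2\ell})^{1/2\ell}$. Integration by parts against $e^{-U}$ gives
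$$\|W\|_*^{2\ell}=\mathbb E\sum_e\partial_{w_e}\big[\chi^{2\ell}\,\mathrm{tr}(S_eW^{2\ell-1})\big].$$

The Hessian of the convex function $c\mapsto\mathrm{tr}\,W^{2\ell}/(2\ell)$ is positive semidefinite. Its trace is
$$\sum_e\sum_{j=0}^{2\ell-2}\mathrm{tr}(S_eW^jS_eW^{2\ell-2-j})\le2\ell v^2\,\mathrm{tr}\,W^{2\ell-2},$$
as one sees by diagonalizing $W$ and applying the weighted AM–GM inequality. Also $\|\sum_e(\partial_e\chi)S_e\|\le v$. Hence
$$\|W\|_*^{2\ell}\le2\ell v^2\,\mathbb E\big[\chi^2\|\nabla^2U\|\,\mathrm{tr}(\chi W)^{2\ell-2}\big]+2\ell v\,\mathbb E\,\mathrm{tr}|\chi W|^{2\ell-1}.$$
Hölder's inequality, (6) and $n^{1/\ell}\le2$ now give
$$\|W\|_*^2\le C\ell v^2\big(1+\|[c]\|_*/\sqrt d\big)+C\ell v\|W\|_* .$$

First take $W=[c]$, for which $v^2=\Delta$. This gives $\|[c]\|_*\le C\ell\sqrt\Delta\le\sqrt d$. For general $W$ it then gives $\|W\|_*\le C\ell v$. Markov's inequality proves (7).

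**Step 4: two-point estimates for the posterior.** For fixed $g$, the map $w\mapsto O$ is a shear with Jacobian one. So $\nu^0=\mathrm{Law}(g\mid\mathcal I)$ has density proportional to $e^{R(g)-|g|^2/2}$ on $\{g:O+\Theta(g)\in F(\mathcal K)\}$, where
$$R(g)=-U(O+\Theta(g)).$$
On this set, $w,\zeta,c$ are functions of $g$. Let $\mathsf C$ be $[c]$ with its diagonal removed, and let $Y$ have rows $y_i$. For $\lambda\in\{1,2\}$, let $\Omega_\lambda$ be the subset where
$$\max_i|g_i|\le\lambda L,\qquad M(\zeta)\le\lambda/40,\qquad \|[c]\|\vee\max_i|(\mathsf CY)_i|\le\lambda K\sqrt\Delta .$$
Here $K$ is a large power of $L$.

Given $\mathcal B$ alone, $Y$ is independent of $c$. So (7) applies to $[c]$ and, with $1\times1$ matrices, to each entry of $\mathsf CY$. It follows that $g\in\Omega_1$ w.o.p. Thus w.o.p. $\mathcal I$ satisfies
$$\nu^0(\Omega_1)\ge1-\eta,\qquad r_i^2=1+\sigma^2+O(L/\sqrt d)\quad\text{for all }i,$$
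with $\eta$ negligible. Fix such an $\mathcal I$. For all other values, let $\nu_{\mathcal I}$ be standard Gaussian.

On the convex set $\{\max_i|g_i|\le2L\}$ we can write, for $j<i$,
$$\Theta_{ij}(g)=\text{const}_{ij}-\frac{1+\sigma^2}{\sigma\sqrt d}\langle y_i,y_j\rangle+\mathrm{err}_{ij}(g_i,g_j),$$
where the first two derivatives of $\mathrm{err}_{ij}$ are $\prec1/d$. Since $H$ has degrees at most $\Delta$, we have $\mathrm{Lip}(\Theta)\prec\sqrt\delta$ on this set.

Fix $g,g'\in\Omega_2$, freeze $c=c(g)$, and consider $\psi=\langle c,\Theta(\cdot)\rangle$. The error terms contribute $\prec\max_i\sum_j|[c]_{ij}|/d\prec\delta$ to $\|\nabla^2\psi\|$ and to $|\nabla_i\psi|$. For the main term, use
$$\langle Y',\mathsf CY'\rangle-\langle Y,\mathsf CY\rangle=2\langle\mathsf CY,Y'-Y\rangle+\langle Y'-Y,\mathsf C(Y'-Y)\rangle,$$
$$DT(g')^\top\mathsf CY'-DT(g)^\top\mathsf CY=DT(g')^\top\mathsf C(Y'-Y)+(DT(g')-DT(g))^\top\mathsf CY,$$
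where $DT$ acts row by row. The bounds on $T$, $\|\mathsf C\|$ and $\max_i|(\mathsf CY)_i|$ then give
$$|\nabla_i\psi(g)|+\frac{|\nabla\psi(g')-\nabla\psi(g)|}{|g'-g|}+\frac{|\psi(g')-\psi(g)-\langle\nabla\psi(g),g'-g\rangle|}{|g'-g|^2}\prec\sqrt\delta .\tag{8}$$

We have $\nabla R(g)=-\nabla\psi(g)$. Moreover, (6) and $|w'-w|\prec\sqrt\delta|g'-g|$ imply
$$|\nabla R(g')+\nabla\psi(g')|\prec\delta|g'-g|,\qquad |R(g')-R(g)+\psi(g')-\psi(g)|\prec\delta|g'-g|^2 .$$
Hence (8) holds with $R$ in place of $\psi$, for all $g,g'\in\Omega_2$.

**Step 5: extension.** By (F3), $R|_{\Omega_2}$ extends to a function $\hat R$ with $\mathrm{Lip}(\nabla\hat R)\prec\sqrt\delta$. Let $\nu=\nu_{\mathcal I}\propto e^{\hat R-|g|^2/2}$. On $\Omega_2$ it is proportional to $\nu^0$. We must show that it has negligible mass elsewhere.

First, $\Omega_2$ contains the $1/n$-neighbourhood of $\Omega_1$. Indeed, moving $g\in\Omega_1$ by at most $1/n$ moves $w$ by at most $1/n$. The unit ball around $\zeta$ lies in $\mathcal K$. By (5) and the contraction principle, the new $w$ has a preimage within $O(1/n)$ of $\zeta$. By (6), $c$ moves by $O(1/n)$, and so each $(\mathsf CY)_i$ moves by $\prec\sqrt\Delta/n$.

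Apply the Poincaré inequality in (F2) to $\phi=(1-n\,\mathrm{dist}(\cdot,\Omega_1))_+$. This gives
$$\nu(\Omega_1)\nu(\Omega_2^c)\le\mathrm{Var}_\nu\phi\le2n^2\nu(\Omega_2\setminus\Omega_1)\le4n^2\eta\,\nu(\Omega_1).$$
So $\nu(\Omega_2^c)$ is negligible, and hence so is $\mathrm{TV}(\nu,\nu^0)$.

Finally, $\nabla_i\hat R$ is $\prec\sqrt\delta$ on $\Omega_2$ and has Lipschitz constant $\prec\sqrt\delta$. Concentration in (F2) gives its fourth moment bound, so $\nu$ is regular. Rounding to a countable TV-dense family of regular measures makes the choice of $\nu_{\mathcal I}$ measurable. ∎

## 5. Softening the threshold

By rotation invariance, the additional point in Theorem 5 may be taken to be $e_1$. Then $a_i=\mathbf 1\{y_i\ge t\}$, where $y_i=\sqrt d\langle x_i,e_1\rangle$ has density $\varpi$. We show that, to any polynomial accuracy, the graph sees only boundedly many moments of $y_i$.

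**Lemma 8.** *For every $A$ there is $J=J(\varepsilon,A)$ with the following property. Let $(y,\omega)$ and $(\tilde y,\tilde\omega)$ take values in $(-\sqrt d,\sqrt d)\times\{0,1\}$. Suppose that $|y|,|\tilde y|\le L$ w.o.p. and*
$$\mathbb Ey^j=\mathbb E\tilde y^j,\qquad \mathbb E\,\omega y^j=\mathbb E\,\tilde\omega\tilde y^j\qquad(0\le j\le J).$$
*Build a graph by (4), with $m=1$, from $N$ independent copies of either pair and independent uniform $u_i$. The two resulting joint laws of the graph and the labels are within $n^{-A}$ in total variation.*

*Proof.* We use Lindeberg's method and replace one pair at a time. Write the vector $u$ of the current vertex as $\sqrt{1-\sigma^2}\,u^0+\sigma v$, where $u^0$ is uniform and $v$ is a uniform unit vector orthogonal to $u^0$. Condition on $u^0$ and on the data of all other vertices. We may assume that all other $|y_j|\le L$, and that Lemma 6 holds for $I=\{j:\langle u^0,u_j\rangle\ge\tau_-\}$.

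Let $P_y$ be the conditional law of the current neighbourhood when the current coordinate is $y$. For $|y|\le L$, this neighbourhood lies in $I$ w.o.p. Let $\hat u_j$ be the projection of $u_j$ onto $(u^0)^\perp$, and let $E=\mathrm{span}\{\hat u_j:j\in I\}$. The vector $P_Ev$ has density
$$\phi(\xi)\propto(1-|\xi|^2)^{(d-|I|-4)/2}.$$

Put $s(y)=(1-y^2/d)^{-1/2}$, and define $\theta(y)\in E$ by
$$\sigma\langle\theta(y),\hat u_j\rangle=\tau s_j(s(y)-1)-s_jy_j\,y\,s(y)/d\qquad(j\in I).$$
By (4), the neighbourhood within $I$ is a function of $P_Ev-\theta(y)$, and this function does not depend on $y$.

The vector $\theta(y)$ is a combination of two fixed vectors, with coefficients $s(y)-1$ and $ys(y)$. Let $E'$ be their span. The function $\theta$ extends holomorphically to $|y|\le\delta^{-1/4}$, where
$$|\theta(y)|\prec\sqrt\Delta\,\delta^{-1/4}/d\prec\delta^{1/4}/\sqrt d .$$
Let $\Xi=\{\xi\in E:|\xi|\le1/2,\ |P_{E'}\xi|\le L^2/\sqrt d\}$. For real $|y|\le L$, (F1) gives $P_Ev-\theta(y)\in\Xi$ w.o.p.

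For $\xi\in\Xi$ and complex $|y|\le\delta^{-1/4}$, we have $d(|\langle\xi,\theta\rangle|+|\theta|^2)\prec\delta^{1/4}$. Hence $\phi(\xi+\theta(y))/\phi(\xi)$ extends to a holomorphic function of $y$ bounded by $2$ on that disc. Cauchy's estimates give signed measures $M_j$ of norm at most $2$ such that, for real $|y|\le L$,
$$\Big\|P_y-\sum_{j\le J}y^jM_j\Big\|_1\le4(L\delta^{1/4})^{J+1}+\text{negligible}.$$

For each value of the label, the polynomial has the same expectation under the two laws. The range $|y|>L$ contributes negligibly, since $|y|^J\le d^{J/2}$. Sum over the $N$ replacements and take $J$ large. ∎

**Lemma 9.** *Fix $J$. There are a profile $T:\mathbb R\to(-L,L)$, functions $h\ge0$ and $\tilde f$, and a number $1\le K\prec1$ with the following properties. First,*
$$|h-1|\le K,\qquad|\tilde f|\le1,\qquad \mathrm{Lip}(h)+\mathrm{Lip}(\tilde f)\prec1 .$$
*Second, for $g\sim N(0,1)$, $y\sim\varpi$, $f=h-1$ and $0\le j\le J$,*
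$$\mathbb ET(g)^j=\mathbb Ey^j,\quad p\,\mathbb E[h(g)T(g)^j]=\mathbb E[\mathbf 1_{y\ge t}\,y^j],\quad \mathbb E[f(g)T(g)^j]=K\,\mathbb E[\tilde f(y)y^j].$$
*In particular, $\mathbb Ef(g)=\mathbb E\tilde f(y)=0$.*

*Proof.* Fix smooth functions supported in $(0,1)$ that are dual to $1,y,\dots,y^J$. Rescaling them gives the following correction device. On any subinterval of $[-L,L]$ of length at least $1/(2L)$, there is a smooth function with prescribed moments $m_0,\dots,m_J$ and $C^1$ norm at most $L^{C_J}\max_j|m_j|$.

Let $\iota=L^{-C}$, with $C$ large in terms of $J$. The moments of $(\varpi+\iota)\mathbf 1_{[-L,L]}$ differ from those of $\varpi$ by $O(\iota L^{J+1})$. Correct them on $[-1,1]$, where $\varpi$ is bounded below. This gives a density $\tilde\varpi\ge\iota$ on $[-L,L]$, with bounded $C^1$ norm there. Let $T$ be the increasing map carrying $N(0,1)$ to $\tilde\varpi$. It is a profile, because $T'(g)=(2\pi)^{-1/2}e^{-g^2/2}/\tilde\varpi(T(g))$.

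Next multiply $\varpi/p$ by a piecewise linear cutoff that equals $1$ on $[t+\iota,L-1]$ and $0$ outside $(t,L)$. By (2), its moments differ from those of $\mathbf 1_{y\ge t}\varpi/p$ by $O(\iota L^{J+1})$. Correct them on $[t+1/(2L),t+1/L]$. By (2) again, the result $\varpi_+$ is nonnegative, and its supremum and Lipschitz constant are $\prec1$. Put $h=(\varpi_+/\tilde\varpi)\circ T$.

Finally, take $\phi$ supported in $[-1,1]$ with the same moments as $\varpi_+-\tilde\varpi$. Put $\tilde f=\phi/(K\varpi)$, with $K$ a large power of $L$. ∎

The *soft model* is (3) with this profile, together with conditionally independent labels $a_i\sim\mathrm{Bern}(p\,h(g_i))$. By Lemma 8, its pair $(G,a)$ is within any prescribed $n^{-A}$ of the true pair when $J$ is large.

## 6. Proof of Theorem 5

For a regular measure $\nu$ on $\mathbb R^N$, put
$$b_i(\nu)=\nu(f(g_i)),\qquad \Lambda_\nu(a)=\int\prod_i\Big(1+f(g_i)\frac{a_i-p}{1-p}\Big)\,\nu(dg).$$
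Thus $\Lambda_\nu$ is the $Q$-density of the soft labels when $g\sim\nu$. Let $m_j=\mathbb E_Q\big(\frac{a_1-p}{1-p}\big)^j$. Then $m_1=0$, and $|m_j|\le2p$ for $j\ge2$.

### 6.1. Products of likelihood ratios

**Lemma 10.** *Let $\nu_1,\dots,\nu_q$ be regular. Then $b_i(\nu_r)\prec\sqrt\delta$, and*
$$\Big|\log\mathbb E_Q\prod_{r=1}^q\Lambda_{\nu_r}-\sum_{I\subseteq[q],\,|I|\ge2}m_{|I|}\sum_i\prod_{r\in I}b_i(\nu_r)\Big|\prec\kappa .$$

*Proof.* Let $v(x)=e^{x^2/2}\int_x^\infty f(z)e^{-z^2/2}dz$ be the solution of Stein's equation $xv-v'=f$. Since $f$ has Gaussian mean zero, $|v|+|v'|\le C\|f\|_\infty\prec1$. Let $R_r$ be the potential of $\nu_r$. For bounded $\psi$ not depending on $g_i$, integration by parts gives
$$\nu_r(f(g_i)\psi)=\nu_r(v(g_i)\,\partial_iR_r\,\psi).\tag{9}$$
Taking $\psi=1$ proves the first claim.

Let $\mu_0=\bigotimes_r\nu_r$, with coordinates $g^1,\dots,g^q$, and set
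$$\Phi_i=\sum_{|I|\ge2}m_{|I|}\prod_{r\in I}f(g_i^r),\qquad Z(s)=\mu_0\Big(\prod_i(1+s\Phi_i)\Big)\qquad(0\le s\le1).$$
Both $\Phi_i$ and its Lipschitz constant are $\prec p$, hence $o(1)$. The quantity to be bounded is $|\log Z(1)-(\log Z)'(0)|$.

Let $\mu_s\propto\prod_i(1+s\Phi_i)\,\mu_0$. By (F2),
$$W_2(\mu_s,\mu_0)\prec p\sqrt N.\tag{10}$$
In $(\log Z)'(s)=\sum_i\mu_s(\Phi_i/(1+s\Phi_i))$, the denominator cancels the $i$th factor of the tilt. For each $I$, choose distinct $r,r'\in I$ and apply (9) in both $g_i^r$ and $g_i^{r'}$. With $X=\nabla R_r(g^r)$ and $X'=\nabla R_{r'}(g^{r'})$, the contribution of $I$ becomes
$$m_{|I|}\,\mu_s\Big(\sum_iw_{i,s}X_iX_i'\Big),\qquad w_{i,s}=\frac{v(g_i^r)v(g_i^{r'})\prod_{l\in I\setminus\{r,r'\}}f(g_i^l)}{1+s\Phi_i}.$$
The weights and their Lipschitz constants are $\prec1$, and $w_{i,s}-w_{i,0}\prec p$.

Couple $\mu_s$ and $\mu_0$ as in (10). Let hats denote values at the $\mu_s$ sample with parameter $s$, and let unhatted symbols refer to the $\mu_0$ sample with parameter $0$. In $L^2$ of the coupling,
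$$|\hat w-w|\prec p\sqrt N,\qquad |\hat X-X|+|\hat X'-X'|\prec p\sqrt{N\delta}.$$
By regularity, also in $L^2$,
$$|X|+|X'|\prec\sqrt{N\delta},\qquad |(X_iX_i')_i|\prec\delta\sqrt N .$$
Apply Cauchy–Schwarz to
$$\hat w_i\hat X_i\hat X_i'-w_iX_iX_i'=(\hat w_i-w_i)X_iX_i'+\hat w_i(\hat X_i-X_i)X_i'+\hat w_i\hat X_i(\hat X_i'-X_i').$$
The expected sum over $i$ is $\prec pN\delta$. Therefore $|(\log Z)'(s)-(\log Z)'(0)|\prec p^2N\delta\le2\kappa$. Integrate over $s$. ∎

### 6.2. The bias vector is subgaussian given the graph

Say that a random vector $Z\in\mathbb R^N$ is *$\eta$-subgaussian given $G$* if it can be coupled with a vector $Z^*$ such that, for some $K'\prec1$,
$$\mathbb E|Z-Z^*|\le\eta,\qquad \mathbb E[e^{\langle u,Z^*\rangle}\mid G]\le e^{K'|u|^2}\quad\text{for all }u .$$
For fixed $K'$, the infimum of such $\eta$ is $\mathbb E\,D(\mathrm{Law}(Z\mid G))$. Here $D$ is the $W_1$ distance to the convex set of laws satisfying the exponential bound. The function $D$ is convex. We use two further properties.

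**(a)** The property passes from $Z$ to $\mathbb E[Z\mid\mathcal F]$ whenever $G$ is $\mathcal F$-measurable. Use $\mathbb E[Z^*\mid\mathcal F]$ and Jensen's inequality.

**(b)** If $|Z|,|Z'|\le n$ and the laws of $(G,Z)$ and $(G',Z')$ are within $\eta'$ in total variation, then $Z'$ is $(\eta+Cn\eta')$-subgaussian given $G'$. Indeed, on laws supported in the ball of radius $n$, the function $D$ is at most $n$ and is $2n$-Lipschitz in total variation. The mean distance between the conditional laws is at most $2\eta'$.

**Lemma 11.** *Fix $A$, take $J$ large, and apply Proposition 7 to the soft model. Then $b(\nu_{\mathcal I})$ is $n^{-A}$-subgaussian given $G_{\mathcal I}$.*

*Proof.* We start in the true model. For a unit vector $e$, define
$$Z^e_i=\tilde f(\sqrt d\langle x_i,e_1\rangle)-\tilde f(\sqrt d\langle x_i,e\rangle).$$
By rotation invariance, assume that $e$ lies in the first coordinate plane. The true model is (3) with $m=2$ and
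$$T(g)=\frac g{|g|}\sqrt{d\big(1-e^{-|g|^2/(d-2)}\big)},$$
because the squared norm of two spherical coordinates has law $\mathrm{Beta}(1,(d-2)/2)$. This $T$ is a profile, is $2$-Lipschitz, and commutes with $O(2)$. Let $\mathcal I'$ be its side information from Proposition 7.

The vector $Z^e$ is a function of $g$ with Lipschitz constant $\prec1$. It changes sign under the reflection exchanging $e_1$ and $e$, so $\mathbb E[Z^e\mid\mathcal I']=0$. Hence $\mathbb E|\nu_{\mathcal I'}(Z^e)|$ is negligible. Under $\nu_{\mathcal I'}$, the centred vector satisfies the exponential bound by (F2). Averaging over $\mathcal I'$ and using (b), we find that $Z^e$ is $\eta$-subgaussian given $G$, with $\eta$ negligible uniformly in $e$.

By convexity of $D$, this remains true when $e$ is uniform and independent of the points. Now take the conditional expectation given the points. Since $\mathbb E\tilde f(y)=0$, property (a) shows that $(\tilde f(y_i))_i$ is $\eta$-subgaussian given $G$, where $y_i=\sqrt d\langle x_i,e_1\rangle$.

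Draw conditionally independent labels $\omega_i\in\{0,1\}$ with $\mathbb E[2\omega_i-1\mid y_i]=\tilde f(y_i)$. Adding the centred label noise to $Z^*$ and using Hoeffding's lemma shows that $(2\omega_i-1)_i$ is $\eta$-subgaussian given $G$.

In the soft model, draw labels with $\mathbb E[2\tilde\omega_i-1\mid g_i]=f(g_i)/K$. By Lemmas 8 and 9, the two laws of graph and labels agree to any prescribed polynomial accuracy. Property (b) transfers the conclusion to $(2\tilde\omega_i-1)_i$ given $G_{\mathcal I}$. Property (a) then transfers it to $(\mathbb E[f(g_i)\mid\mathcal I]/K)_i$. This last vector differs from $b(\nu_{\mathcal I})/K$ negligibly in $L^1$. ∎

### 6.3. Completing the proof

Let $\eta=n^{-A'}$ with $A'$ large, and choose $J$ accordingly. The true pair $(G,a)$ is then within $\eta$ in total variation of $(G_{\mathcal I},a)$ with $a\sim\Lambda_{\nu_{\mathcal I}}Q$. Lemma 11 provides a vector $b^*$ that satisfies the exponential bound given $G_{\mathcal I}$, with $\mathbb E|b(\nu_{\mathcal I})-b^*|\le\eta$.

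Let $\mathcal E=\{|b(\nu_{\mathcal I})-b^*|>\sqrt\eta\}$, so that $\mathbb P(\mathcal E)\le\sqrt\eta$. Let $\nu$ be standard Gaussian on $\mathcal E$, and equal to $\nu_{\mathcal I}$ otherwise. Call a possible value $G_0$ of $G_{\mathcal I}$ *good* if $\mathbb P(\mathcal E\mid G_{\mathcal I}=G_0)\le\eta^{1/4}$. For good $G_0$ put
$$\hat\Lambda_{G_0}=\mathbb E[\Lambda_\nu\mid G_{\mathcal I}=G_0],$$
and for all other graphs put $\hat\Lambda_{G_0}=1$. These changes affect probability $O(\eta^{1/4})$. Hence $\mathbb E\|\Lambda_G-\hat\Lambda_G\|_{L^1(Q)}=O(\eta^{1/4})\le n^{-A}$.

For good $G_0$ and $|u|\le n$,
$$\mathbb E[e^{\langle u,b(\nu)\rangle}\mid G_{\mathcal I}=G_0]\le e^{n\sqrt\eta+K'|u|^2}+\eta^{1/4}\le e^{\kappa+K'|u|^2}.\tag{11}$$
The last step holds for large $A'$, since $\kappa\ge n^{-2-1/\varepsilon}$.

Let $\nu_1,\dots,\nu_q$ be independent copies of $\nu$ given $G_{\mathcal I}=G_0$. By Lemma 10,
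$$\mathbb E_Q\hat\Lambda_{G_0}^{\,q}\le e^{\kappa L^C}\,\mathbb E\exp\sum_{r=2}^q\langle u^r,b(\nu_r)\rangle,\qquad u_i^r=\sum_{|I|\ge2,\ \max I=r}m_{|I|}\prod_{l\in I\setminus\{r\}}b_i(\nu_l).$$
The vector $u^r$ depends only on $\nu_1,\dots,\nu_{r-1}$, and $|u^r|^2\prec Np^2\delta\le2\kappa$. Applying (11) for $r=q,q-1,\dots,2$ proves Theorem 5. ∎

## 7. Averaging over the hidden set

### Proof of Theorem 3

Put $\lambda=n^{\varepsilon/4}$. Apply Theorem 5 with $A=10$ and a fixed $q$ such that $\lambda^{q-1}\ge n^{10}$. We have $\kappa\le\delta+k^2p^3/d$. So if the constant in Theorem 3 is large enough, then
$$\mathbb E_Q\hat\Lambda_G^{\,q}\le2,\qquad \mathbb E_Q(\hat\Lambda_G-1)^2\prec\kappa .\tag{12}$$
Under the true law of $(G,a)$, split according to whether $\Lambda_G>2\hat\Lambda_G$. This gives
$$\mathbb P(\Lambda_G(a)>\lambda)\le2n^{-10}+2\,\mathbb E\,\mathbb E_Q\big[\hat\Lambda_G\mathbf 1\{\hat\Lambda_G>\lambda/2\}\big]=O(n^{-10}).\tag{13}$$

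Now work under $\mathcal P$. Fix $r<n$, let $G_r$ be the graph on $[r]$, and write $S$ for the community within $[r]$. W.o.p. $|S|\le2k$.

**Pairs cannot be located.** Let $\pi(G_r)=\max_{i\ne j}\mathbb P(i,j\in S\mid G_r)$, with $\pi=0$ if $r=1$. We claim that
$$\mathbb E\,\pi(G_r)\le4\rho^2\lambda^2+O(n^{-8}).\tag{14}$$
This is trivial for $\rho>1/2$, so assume $\rho\le1/2$.

Let $W_S$ be the likelihood ratio of $G_r[S]$ between the geometric and Erdős–Rényi laws. The posterior weight of $S$ is proportional to $(\rho/(1-\rho))^{|S|}W_S$. Define
$$\mathcal E_{ij}=\{i,j\in S,\ W_S>\lambda^2W_{S\setminus\{i,j\}}\}.$$
Given $S\ni i,j$, the ratio $W_S/W_{S\setminus\{i,j\}}$ is a product of two neighbourhood likelihood ratios. So (13) gives $\mathbb P(\mathcal E_{ij})=O(n^{-10})$.

Outside $\mathcal E_{ij}$, a set containing $i,j$ has at most $4\rho^2\lambda^2$ times the posterior weight of $S\setminus\{i,j\}$. Summing over such sets,
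$$\pi(G_r)\le4\rho^2\lambda^2+\sum_{i<j}\mathbb P(\mathcal E_{ij}\mid G_r).$$
This proves (14).

**One step of the chain rule.** Given $G_r$, the neighbourhood $a$ of vertex $r+1$ has density $1+\rho(\Psi-1)$ with respect to $Q=\mathrm{Bern}(p)^{\otimes r}$, where
$$\Psi(a)=\mathbb E[\Lambda_{G_r[S]}(a_S)\mid G_r].$$
Define $\hat\Psi$ in the same way from $\hat\Lambda$, taking $\hat\Lambda=1$ when $|S|>2k$. Then $\theta=\|\Psi-\hat\Psi\|_{L^1(Q)}$ has mean $O(n^{-10})$.

By Fano's inequality and $Q(a)\ge n^{-n}$, replacing $\Psi$ by $\hat\Psi$ changes the KL divergence from $Q$ by $O(nL\sqrt\theta)$. Since $\mathrm{KL}\le\chi^2$, the expected divergence at this step is at most
$$\rho^2\,\mathbb E\|\hat\Psi-1\|^2_{L^2(Q)}+O(n^{-3}).\tag{15}$$

Expand in the orthonormal basis $\prod_{i\in I}(a_i-p)/\sqrt{p(1-p)}$, $I\subseteq[r]$. The coefficients of $\Psi$ with $|I|=1$ vanish, because each new edge has probability $p$ given all earlier data. Those of $\hat\Psi$ therefore contribute at most $n^2\theta^2$.

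Let $c_I(S,G_r)$ be the coefficients of $\hat\Lambda_{G_r[S]}(a_S)$. They vanish unless $I\subseteq S$. For $|I|\ge2$, Cauchy–Schwarz gives
$$\big(\mathbb E[c_I\mid G_r]\big)^2\le\mathbb P(I\subseteq S\mid G_r)\,\mathbb E[c_I^2\mid G_r]\le\pi(G_r)\,\mathbb E[c_I^2\mid G_r].$$
By (12), $\sum_{I\neq\emptyset}c_I^2\prec\kappa$ for every $S$ and $G_r$. Combining this with (14) and (15), and summing over $r$, we obtain
$$\mathrm{KL}(\mathcal P\|\mathcal Q)\le L^C\lambda^2\,n\rho^4\kappa+O(n^{-2}).$$

Finally, considering $kp\ge1$ and $kp<1$ separately,
$$n\rho^4\kappa=\frac{k^5p^2(1+kp)}{n^3d}\le\frac2d\max\Big\{1,\frac{k^6p^3}{n^3}\Big\}\le2n^{-\varepsilon}.$$
Since $\lambda^2=n^{\varepsilon/2}$, the divergence tends to zero. ∎

### Proof of Theorem 1

If $\beta<\gamma-\alpha$, apply Theorem 2. The other two upper bounds, and the lower bound for $\alpha=0$, are in [BLY, Theorem 1.3]. If $\alpha>0$ and $\beta>\beta^*$, then the hypotheses of Theorem 3 hold for a small fixed $\varepsilon$, and Pinsker's inequality gives $\mathrm{TV}(\mathcal P,\mathcal Q)\to0$. ∎

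### Proof of Corollary 4

Here (1) holds for a small $\varepsilon$, and $\kappa$ is polynomially small. Fix $i$, and condition on $S\setminus\{i\}$ and on the graph without $i$. By Theorem 5 with $q=2$, the laws of the whole graph given $i\in S$ and given $i\notin S$ are within $o(1)$ in total variation. Therefore
$$\mathbb E|\hat S\cap S|=\rho\sum_i\mathbb P(i\in\hat S\mid i\in S)\le\rho\,\mathbb E|\hat S|+o(k)=o(k).\qquad∎$$
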